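\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}

\begin{center}
{\Large\bf Within-cluster generalized causal effects are nearly identified in cluster-randomized trials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Win probabilities and other generalized causal effects in cluster-randomized trials (CRTs) compare treated individuals in one cluster with control individuals in another. The comparison of a cluster with itself is not identified, because no cluster is seen under both conditions. We show that it is nearly identified, and we determine the error. Let $\rho$ be the largest design effect per cluster member, roughly the intracluster correlation plus the reciprocal of the cluster size. For every comparison rule built from margins, the within-cluster and cross-cluster effects differ by at most a multiple of $\rho\log^d(1/\rho)$, where the integer $d$ can be read off the rule. This order is attained for every rule with $d\ge1$. For the Mann--Whitney contrast, the worst case is asymptotic to $\pi^{-1}\rho\log(1/\rho)$. We use no outcome model and no restriction on the dependence between potential outcomes. With $m$ clusters per arm, the minimax error for the within-cluster effect has order $(\rho/m)^{1/2}+\rho\log^d(1/\rho)$, and the usual cross-cluster estimator attains it. We also construct confidence intervals that are valid in finite samples under arbitrary machine-learning adjustment. Their default version has the shortest possible order of length without knowledge of $\rho$.
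\end{abstract}

\section{Introduction}

A cluster-randomized trial (CRT) assigns whole clinics, schools or communities to treatment. Estimation of average treatment effects in this design is now well understood (Su and Ding, 2021; Wang et al., 2024). For nonlinear summaries, Kahan et al.\ (2024) distinguish two targets. A marginal estimand pools the clusters and then contrasts the two conditions. A cluster-specific estimand contrasts the conditions inside each cluster and then averages. The second describes what adopting the intervention does to a clinic. For the odds ratio in a random-intercept model, the two are known to differ by a factor of about one minus the intracluster correlation (Neuhaus et al., 1991).

Trials with several outcomes increasingly use pairwise comparisons, summarized by the net benefit or the win ratio (Buyse, 2010; Pocock et al., 2012). Chen and Li (2026a) defined the corresponding generalized causal effects (GCEs) for CRTs and derived efficient estimators. Related work treats the choice of weights (Lee et al., 2026), testing (Fang et al., 2026), design-based adjustment (Chen and Li, 2026b) and censoring (Fang and Li, 2026). The estimands in this literature compare different clusters. Chen and Li (2026a), following Mao (2018), explain why: a nonlinear contrast between two potential outcomes of one unit cannot be estimated. The substitution can be costly. In individually randomized trials, the across-unit and within-unit win probabilities can favor opposite treatments (Hand, 1992; Fay et al., 2018; Even and Josse, 2025), and sharp bounds on the latter are typically wide (Lu et al., 2018).

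This leaves three questions. First, how much does a cross-cluster GCE say about the effect of treatment within a cluster? Second, how accurately can any estimator recover the within-cluster effect? Third, can one report a confidence interval for it that is both valid and short? The dual bounds of Ji et al.\ (2023) give valid inference for general partially identified effects, but they do not tell us how wide the bounds are. Here the object to be coupled across conditions is an entire cluster, and the direct plug-in version of the sharp bounds can miss the truth with probability tending to one (Remark~\ref{rmk:plugin}). Within-group and pooled areas under the ROC curve have also been compared (Sudjianto and Liu, 2025), but in that problem both are observable.

We answer the three questions, taking the cluster as the unit whose two potential outcomes are compared. First, we find the exact order of the identification gap for every margin-based rule, and its exact constant for the Mann--Whitney contrast (Theorems~\ref{thm:gap} and~\ref{thm:constant}). The gap is nearly linear in a measure of heterogeneity that can be learned from each arm separately. Second, we obtain the minimax rate of estimation and show that the nonparametric estimator of Chen and Li (2026a) attains it (Theorem~\ref{thm:minimax}). Third, we give finite-sample confidence intervals of optimal order of length (Theorem~\ref{thm:ci}). The contrast of each \emph{individual} with himself or herself behaves differently and remains unidentified (Remark~\ref{rmk:individual}).

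The proofs adapt several known devices. The dyadic splitting of an order relation goes back to Rademacher and Menshov. Its logarithmic cost appears in the theory of triangular truncation (Kwapie\'n and Pe{\l}czy\'nski, 1970) and of the discrepancy of boxes (Matou\v{s}ek et al., 2020). The exact constant uses the trigonometric approximation of Vaaler (1985), and the intervals use the duality principle of Ji et al.\ (2023). A similar logarithm occurs in a different problem, the comparison of mixing coefficients (Peyre, 2013). All proofs are in the Supplementary Materials below.

\section{Notation, estimands and assumptions}

The trial has $m$ clusters. Cluster $i$ has $N_i$ members, treatment $A_i\in\{0,1\}$, and baseline information $W_i$ that includes $N_i$. Member $j$ has potential outcome vectors $Y_{ij}(1),Y_{ij}(0)\in\R^Q$. We drop the index $i$ for a generic cluster.

\begin{assumption}[Sampling and randomization]\label{asp:design}
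The collections $\{W_i,(Y_{ij}(1),Y_{ij}(0))_{j\le N_i}\}$ are independent and identically distributed, with bounded cluster size, and are independent of $(A_1,\ldots,A_m)$. We observe $W_i$, $A_i$ and $Y_{ij}(A_i)$ for $j\le N_i$.
\end{assumption}

Dependence within a cluster and between its two sets of potential outcomes is unrestricted. We condition on the assignments and write $m_*$ for the number of clusters in the smaller arm.

Let $F_{i,a}=N_i^{-1}\sum_j\delta_{Y_{ij}(a)}$ be the outcome distribution of cluster $i$ under condition $a$. For finite signed measures, write $\mu(h)=\int h\,d\mu$ and $w(\mu,\nu)=\iint w(u,v)\,\mu(du)\,\nu(dv)$. To allow for informative cluster size, give each cluster a weight $s_i$. The choice $s_i=1$ weights clusters equally. The choice $s_i=N_i/N_{\max}$ weights individuals equally, where $N_{\max}$ is the largest possible size, taken as known. Put $\E_sX=\E(sX)/\E(s)$, let $\Var_s$ be the corresponding variance, and set $\bar F_a=\E_sF_a$. For a contrast $w$ with values in $[0,1]$, the \emph{cross-cluster} and \emph{within-cluster} GCEs are
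\begin{equation}\label{eq:estimands}
\lambda=w(\bar F_1,\bar F_0),\qquad \kappa=\E_s\kappa_i,\quad\text{where}\quad
\kappa_i=\frac1{N_i^2}\sum_{j,l}w\{Y_{ij}(1),Y_{il}(0)\}=w(F_{i,1},F_{i,0}).
\end{equation}
Under the two weightings, $\lambda$ is the cluster-pair or the individual-pair GCE of Chen and Li (2026a). If $w$ indicates a win, $\kappa_i$ is the probability that a random member of cluster $i$ under treatment beats an independently chosen member of the same cluster under control. Thus $\kappa$ is the cluster-specific counterpart of $\lambda$. When $N=1$, it is the individual-level win probability of Hand (1992).

\begin{assumption}[Margin rule]\label{asp:rule}
There are finite sets $\mathcal C_1,\ldots,\mathcal C_Q\subset\R$ such that $w(u,v)$ depends only on the signs of $u_q-v_q-c$ for $c\in\mathcal C_q$ and $q\le Q$.
\end{assumption}

With $x=u-v$, such a rule is a unique linear combination of products $\prod_qh_q(x_q)$. Each factor $h_q$ is the constant $1$, an equality $\one(x_q=c)$, or a \emph{step} $\one(x_q>c)$, with $c\in\mathcal C_q$. Let $\|w\|$ be the sum of the absolute coefficients. The \emph{depth} $d$ of $w$ is the largest number of steps in a product with nonzero coefficient. We assume $d\ge1$ throughout.

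\begin{example}[Non-prioritized, dimension-wise comparison]
A weighted average of win indicators for the separate outcomes, with or without margins and credit for ties, has $d=1$ for every $Q$.
\end{example}

\begin{example}[Prioritized comparison]\label{ex:prior}
With margins $c_q\ge0$, the hierarchical rule is $w=\sum_{q}\one(x_q>c_q)\prod_{r<q}\one(|x_r|\le c_r)$. Its depth is $d=1+\#\{r<Q:c_r>0\}$.
\end{example}

\begin{example}[Pareto comparison]
The rule $w=\prod_q\one(x_q\ge0)-\prod_q\one(x_q=0)$ has $d=Q$.
\end{example}

We measure heterogeneity between clusters by
\begin{equation}\label{eq:rho}
\rho=\max_a\,\sup_B\,4\,\Var_s\{F_a(B)\},\qquad
\rho^*=\max_a\,\sup_h\frac{\Var_s\{F_a(h)\}}{\Var_{\bar F_a}(h)}.
\end{equation}
The suprema run over Borel sets and bounded Borel functions, and $0/0=0$. Clearly $\rho\le\rho^*\le1$. Both quantities involve one arm at a time, so both are identified. Within an arm, the second supremum is the squared maximal correlation between an outcome and the outcome distribution of its cluster.

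For exchangeable clusters of size $N$, the ratio in \eqref{eq:rho} equals $\{1+(N-1)\,\mathrm{ICC}(h)\}/N$, where $\mathrm{ICC}(h)$ is the intracluster correlation of $h(Y)$. This is the design effect per member. In a Gaussian random-intercept model it is largest for linear $h$ (Lancaster, 1957), so $\rho^*$ is about $\mathrm{ICC}+1/N$. Intracluster correlations near $0.01$ are common in primary care (Adams et al., 2004). Our upper bounds use $\rho$ and our lower bounds use $\rho^*$, so the orders below are exact for both measures. We write
\[
r_d(t)=t\log^d(e+1/t),\qquad r_d(0)=0 .
\]

\section{Identifying the within-cluster effects}

\subsection{The identification gap}

Define $R_i=w(F_{i,1}-\bar F_1,F_{i,0}-\bar F_0)$. Then
\begin{equation}\label{eq:decomp}
\kappa_i=w(F_{i,1},\bar F_0)+w(\bar F_1,F_{i,0})-\lambda+R_i,\qquad \kappa-\lambda=\E_sR_i .
\end{equation}
Only $R_i$ involves both conditions at once.

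\begin{theorem}\label{thm:gap}
Suppose Assumptions \ref{asp:design} and \ref{asp:rule} hold.
\begin{itemize}
\item[(i)] For every law,
\[
|\kappa-\lambda|\le\E_s|R_i|\le\|w\|\,\rho\,\{\log_2^d(4/\rho)+5d\},
\]
where the right side is zero if $\rho=0$.
\item[(ii)] There is $c_w>0$ such that, for every $t\in(0,1]$, two laws $P^+$ and $P^-$ have constant cluster size, satisfy $\rho^*\le t$, generate the same distribution of observed data, and give
\[
\kappa(P^+)-\lambda=\lambda-\kappa(P^-)\ge c_w\,r_d(t).
\]
\end{itemize}
\end{theorem}

Theorem~\ref{thm:gap} shows that the worst-case width of the identified set has exact order $\rho\log^d(1/\rho)$. The distributions $F_{i,a}$ themselves fluctuate on the much larger scale $\rho^{1/2}$. In a prioritized rule, every positive margin above the last level costs one logarithm, while averaging over non-prioritized outcomes costs nothing beyond the single-outcome order.

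Part (i) rests on a deterministic inequality that we will also use for inference. Call $\one\{\sigma(u)=\tau(v)\}$ a \emph{matching kernel} when $\sigma$ and $\tau$ are Borel maps into a common Euclidean space. For a finite signed measure $\mu$, put $\|\mu\|_\sigma^2=\sum_z\mu\{\sigma=z\}^2$.

\begin{lemma}\label{lem:dual}
Fix an integer $J\ge0$. For each step $\one(u_q>v_q+c)$ of $w$, choose a list of $2^J-1$ real numbers, called pivots. Let $e_{qc}(u,v)$ indicate that no pivot of this list lies in the closed interval with endpoints $u_q$ and $v_q+c$. There are explicit matching kernels $\one\{\sigma_l(u)=\tau_l(v)\}$ and nonnegative weights, depending only on $w$ and the pivots, with
\[
\textstyle\sum_l\omega_l\le\|w\|\{(J+1)^d+d\},\qquad\sum_{q,c}\omega'_{qc}\le d\|w\|,
\]
such that, for all probability measures $F,G,f,g$,
\begin{equation}\label{eq:dual}
|w(F-f,G-g)|\le T_{1,J}(F)+T_{0,J}(G),
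\end{equation}
where
\begin{align*}
T_{1,J}(F)&=\min\Big\{2,\ \tfrac12\textstyle\sum_l\omega_l\|F-f\|^2_{\sigma_l}+\sum_{q,c}\omega'_{qc}\,e_{qc}(F,g)\Big\},\\
T_{0,J}(G)&=\min\Big\{2,\ \tfrac12\textstyle\sum_l\omega_l\|G-g\|^2_{\tau_l}+\sum_{q,c}\omega'_{qc}\,e_{qc}(f,G)\Big\}.
\end{align*}
\end{lemma}

The left side of \eqref{eq:dual} needs both potential outcomes of a cluster. Each term on the right needs only one.

A natural choice of pivots is the set of $j2^{-J}$-quantiles, $1\le j<2^J$, of the equal mixture of the law of $u_q$ under $f$ and the law of $v_q+c$ under $g$. We call these the \emph{quantile pivots}. Every open interval between consecutive quantile pivots, including the two unbounded ones, has mass at most $2^{1-J}$ under either law. Hence, for all $F$ and $G$,
\begin{equation}\label{eq:quantile}
e_{qc}(F,g)\le2^{1-J},\qquad e_{qc}(f,G)\le2^{1-J}.
\end{equation}

The next result covers nonlinear summaries and covariates. Let $(\kappa_i',\lambda')$ be defined as in \eqref{eq:estimands} for the loss contrast $w(v,u)$, which is also a margin rule of depth $d$.

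\begin{corollary}\label{cor:summary}
Suppose Assumptions \ref{asp:design} and \ref{asp:rule} hold.
\begin{itemize}
\item[(i)] Let $\Phi$ have bounded continuous first and second derivatives on a closed convex set containing all values of $(\kappa_i,\kappa_i')$. Then $|\E_s\Phi(\kappa_i,\kappa_i')-\Phi(\lambda,\lambda')|\le C_{w,\Phi}\,r_d(\rho)$.
\item[(ii)] If $\lambda>\lambda'$, the weighted proportion of clusters with $\kappa_i\le\kappa_i'$ is at most $C_w\,r_d(\rho)/(\lambda-\lambda')^2$.
\item[(iii)] Let $f_W=\E(F_1\mid W)$ and $g_W=\E(F_0\mid W)$. The bound of Theorem~\ref{thm:gap}(i) holds for $|\kappa-\E_sw(f_W,g_W)|$ when $\rho$ is replaced by the residual heterogeneity $\max_a\E_s[\sup_B4\Var\{F_a(B)\mid W\}]$.
\end{itemize}
\end{corollary}

Part (i) applies to the average cluster-specific log win ratio when the win and loss probabilities stay away from zero. Part (ii) turns a sufficiently large marginal net benefit into a guarantee that most clusters benefit. In part (iii), $w(f_W,g_W)$ is the pairwise regression function of Chen and Li (2026a), evaluated at two equal covariate values.

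\begin{remark}[The same individual under both conditions]\label{rmk:individual}
Small $\rho$ does not identify the average of $w\{Y_{ij}(1),Y_{ij}(0)\}$. Take Example~\ref{ex:prior} with $Q=2$ and $c_1>0$. Let members be independent and identically distributed, so that $\rho^*\le1/N$. With $Z$ and $Z'$ uniform on $\{1,\ldots,M\}$, $M\ge2$, set
\[
Y(0)=\big(c_1Z/M,\,-(2c_2+2)Z\big),\qquad Y(1)=\big(c_1+c_1Z'/M,\,-(2c_2+2)Z'-c_2-1\big).
\]
Treatment loses if $Z'=Z$ and wins otherwise. The couplings $Z'=Z$ and $Z'\equiv Z+1\pmod M$ give the same observed data and $\lambda=1-1/M$. Every individual loses under the first and wins under the second. The example exploits the intransitivity of rules with margins (Tversky, 1969).
\end{remark}

\begin{remark}[Some structure on $w$ is necessary]
Let outcomes be nonzero vectors in $\mathbb F_2^{2n}$, and let $w$ be their inner product modulo two. Give each cluster a uniformly random $n$-dimensional subspace $V$. Let its treated outcomes list $V\setminus\{0\}$ and its control outcomes list $V^\perp\setminus\{0\}$. Two distinct members have a uniformly distributed pair of distinct outcomes, so $\rho^*\le1/(2^n-1)$. Yet $\kappa=0$ and $\lambda>1/2$. Thus no bound that vanishes with $\rho$ can hold uniformly over all contrasts.
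\end{remark}

\subsection{The exact constant for the Mann--Whitney contrast}

\begin{theorem}\label{thm:constant}
Suppose Assumption \ref{asp:design} holds, $Q=1$, and $w(u,v)=\one(u>v)+\frac12\one(u=v)$. Then, for every law,
\[
|\kappa-\lambda|\le\frac{\rho^*}{\pi}\log\frac1{\rho^*}+\frac32\,\rho^*.
\]
The constant $1/\pi$ cannot be reduced. As $t\to0$, the two laws in Theorem~\ref{thm:gap}(ii) can be chosen with $\kappa(P^\pm)-\lambda=\pm\{1+o(1)\}\,\pi^{-1}t\log(1/t)$.
\end{theorem}

For example, $\rho^*=0.01$ places the within-cluster win probability within $0.03$ of the cross-cluster one. By contrast, when $N=1$ and both arms have the same continuous distribution, $\kappa$ can take any value in $(0,1)$.

\section{Estimating the within-cluster effects}

In this section $L$ denotes a constant with $s\ge1/L$. It equals one for equal cluster weights, and it bounds the ratio of cluster sizes for equal individual weights. The constants $c$ and $C$ are positive and depend only on $w$ and $L$. In particular, they do not depend on how large the clusters are.

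\subsection{The nonparametric estimator}

Let $\widehat F_a=\sum_{A_i=a}s_iF_{i,a}/\sum_{A_i=a}s_i$. Then $\widehat\lambda=w(\widehat F_1,\widehat F_0)$ is the nonparametric estimator of Chen and Li (2026a).

\begin{theorem}\label{thm:minimax}
Suppose Assumptions \ref{asp:design} and \ref{asp:rule} hold and $m_*\ge1$. For $t\in(0,1]$, let $\mathcal P(t)$ consist of the laws with $s\ge1/L$ and $\rho\le t$. Then
\[
c\Big\{\sqrt{\tfrac t{m_*}}+r_d(t)\Big\}\le\inf_{\widehat\kappa}\sup_{\mathcal P(t)}\{\E(\widehat\kappa-\kappa)^2\}^{1/2}\le\sup_{\mathcal P(t)}\{\E(\widehat\lambda-\kappa)^2\}^{1/2}\le C\Big\{\sqrt{\tfrac t{m_*}}+r_d(t)\Big\}.
\]
The same holds over the subclass with $\rho^*\le t$. For the Mann--Whitney contrast over that subclass, both risks are asymptotic to $\pi^{-1}t\log(1/t)$ when $t\to0$ and $m_*t\log^2(1/t)\to\infty$.
\end{theorem}

The cross-cluster estimator is therefore rate-optimal for the within-cluster effect. The theorem also locates a threshold. If $m_*\rho\log^{2d}(1/\rho)\to0$, the gap is negligible on the scale $(\rho/m_*)^{1/2}$. A Wald interval that is asymptotically valid for $\lambda$, with a standard error of that order, is then valid for $\kappa$ as well. If the same quantity diverges, non-identification dominates the worst-case error of every estimator.

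\subsection{Confidence intervals with machine learning}

Assume $m_*\ge6$, and put $n=\lfloor m_*/3\rfloor$ and $J_*=\lfloor\log_2n\rfloor$. Without looking at the outcomes or covariates, reserve $n$ clusters in each arm for evaluation. Use the remaining clusters, with any algorithm, to build probability measures $f=f_W$ and $g=g_W$ that predict $F_1$ and $F_0$ from $W$. Also build pivots for each $J=0,\ldots,J_*$, which may depend on $W$. On treated and control evaluation clusters, respectively, compute
\[
Z_1=w(F_1,g)-\tfrac12w(f,g),\qquad Z_0=w(f,F_0)-\tfrac12w(f,g),
\]
together with the scores $T_{a,J}=T_{a,J}(F_a)$ of Lemma~\ref{lem:dual}.

For any one of these scores $X$, use the $n$ evaluation clusters of its arm to form $\bar s=n^{-1}\sum s_i$, $\widehat X=\sum s_iX_i/\sum s_i$ and $\widehat V=(n-1)^{-1}\sum s_i^2(X_i-\widehat X)^2$. Define
\[
\rad(X;\beta)=\frac1{\bar s}\sqrt{\frac{2\widehat V\log(8/\beta)}n}+\frac{7\log(8/\beta)}{(n-1)\bar s^2}.
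\]
With $\beta_J=\alpha/\{4(J_*-J+1)(J_*-J+2)\}$, the interval $\mathcal I$ is the intersection of $[0,1]$ with
\begin{equation}\label{eq:ci}
\widehat Z_1+\widehat Z_0\pm\Big[\sum_a\rad(Z_a;\alpha/4)+\min_{0\le J\le J_*}\sum_a\big\{\widehat T_{a,J}+\rad(T_{a,J};\beta_J)\big\}\Big].
\end{equation}

The \emph{default version} uses no covariates. It takes $f$ and $g$ to be the weighted pooled outcome distributions of $n$ training clusters from the respective arms. It then draws one member at random from each of $n$ further treated training clusters. The pivots for outcome $q$ at resolution $J$ are the $q$th outcomes of the first $2^J-1$ of these members.

\begin{theorem}\label{thm:ci}
Suppose Assumptions \ref{asp:design} and \ref{asp:rule} hold, $m_*\ge6$ and $0<\alpha\le1/4$. Put $\epsilon_m=\min\{1,\log(1/\alpha)/m_*\}$.
\begin{itemize}
\item[(i)] For every law and every training algorithm, $\mathbb P(\kappa\in\mathcal I)\ge1-\alpha$.
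\item[(ii)] The default version has expected length at most $C\{r_d(\rho)+\epsilon_m\}$ under every law with $s\ge1/L$.
\item[(iii)] Let $\mathcal I'$ be any interval that covers $\kappa$ with probability at least $1-\alpha$ under every law with constant cluster size. For each $t\in(0,1]$, its expected length is at least $c\{r_d(t)+\epsilon_m\}$ under some such law with $\rho^*\le t$.
\item[(iv)] Suppose $s\ge1/L$, and use any predictions with their quantile pivots. Given the training data, the expected length is at most
\[
C\Big[r_d(\widetilde\rho)+\sum_a\{\Var_s(Z_a)\,\epsilon_m\}^{1/2}+\epsilon_m\Big].
\]
Here $\widetilde\rho$ is the larger of $\E_s(\sup_B4\E[\{F_1(B)-f_W(B)\}^2\mid W])$ and its analog for $F_0$ and $g_W$.
\end{itemize}
\end{theorem}

Parts (ii) and (iii) show that a single interval has the optimal order of length for all $\rho$, $m_*$ and $\alpha$ at once. By parts (i) and (iv), a poor learner can lengthen the interval but cannot invalidate it, and an accurate learner replaces the total heterogeneity by the residual heterogeneity.

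\begin{remark}[The plug-in bounds fail]\label{rmk:plugin}
One might instead minimize and maximize the average of $w(F_{i,1},F_{k,0})$ over all matchings of treated to control clusters. This is the empirical optimal transport version of the sharp bounds. Section S6 gives laws for the Mann--Whitney contrast under which the resulting interval excludes $\kappa$ with probability tending to one. Its distance from $\kappa$ is then much larger than the sampling error of $\widehat\lambda$.
\end{remark}

\section{Discussion}

Cross-cluster GCEs were adopted because they are identified. Our results give them a second interpretation. When the clusters are large and the intracluster correlation is small, they also measure the average effect of treatment on a cluster, with an error of exact worst-case order $\rho\log^d(1/\rho)$. No estimator improves on this order, and the remaining uncertainty can be included in a confidence interval.

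The results have limits. They say little about trials with only a few members per cluster, such as the pain trial analyzed by Chen and Li (2026a), because $\rho$ is then large. They do not extend to effects on single individuals. The interval \eqref{eq:ci} is optimal in order, but its constants are conservative and it need not converge to the sharp identified set of a given law. We have not studied it numerically. The exact constant for rules of depth two or more remains open.

\section*{Supplementary Materials}

\subsection*{S1\quad Proofs of Lemma \ref{lem:dual}, Theorem \ref{thm:gap}(i) and Corollary \ref{cor:summary}}

We begin with two facts. If $k$ is the matching kernel of $(\sigma,\tau)$, then $k(\mu,\nu)=\sum_z\mu\{\sigma=z\}\nu\{\tau=z\}$. Therefore
\begin{equation}\tag{S1}\label{S1}
|k(\mu,\nu)|\le\tfrac12\big(\|\mu\|_\sigma^2+\|\nu\|_\tau^2\big).
\end{equation}
Next, let $\mu$ be a random difference of two probability measures, and let $\sigma$ be nonrandom. Under any probability law,
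\begin{equation}\tag{S2}\label{S2}
\E\|\mu\|_\sigma^2\le4\sup_B\E\{\mu(B)^2\}.
\end{equation}
To see this, take a finite Borel partition $(B_j)$ and independent fair signs $\varepsilon_j$. Let $B_\varepsilon$ be the union of the cells with $\varepsilon_j=1$. Since $\mu$ has total mass zero,
\[
\sum_j\mu(B_j)^2=\E_\varepsilon\Big\{\sum_j\varepsilon_j\mu(B_j)\Big\}^2=4\,\E_\varepsilon\{\mu(B_\varepsilon)^2\}.
\]
Apply this to the preimages under $\sigma$ of increasingly fine finite partitions that separate points. The left side is the $\mu\otimes\mu$-measure of the pairs lying in a common cell. It converges to $\|\mu\|_\sigma^2$ and is bounded by $4$. Dominated convergence gives \eqref{S2}.

\emph{Proof of Lemma \ref{lem:dual}.} Products of matching kernels are matching kernels, by concatenating the maps. The constant $1$, the equalities $\one(u_q=v_q+c)$, and the indicators of Borel product sets are all matching kernels.

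Consider a step $\one(x>y)$, with $x=u_q$ and $y=v_q+c$. Counting pivots $p$ with multiplicity, set
\[
\varrho(x)=\#\{p<x\}+\#\{p\le x\}\in\{0,\ldots,2^{J+1}-2\}.
\]
This function is nondecreasing. For $x\ne y$, we have $\varrho(x)=\varrho(y)$ exactly when no pivot lies in the closed interval between $x$ and $y$. Hence
\[
0\le\one(x>y)-\one\{\varrho(x)>\varrho(y)\}\le e_{qc}.
\]
The kernel $e_{qc}$ is matching, because it indicates that $\varrho(x)=\varrho(y)$ and that neither point is a pivot. Now write $\varrho$ with $J+1$ binary digits. The event $\varrho(x)>\varrho(y)$ is the disjoint union, over digit positions, of the events that all higher digits agree and the digits at that position are $1$ and $0$. Its indicator is thus a sum of $J+1$ matching kernels.

Take one product in the expansion of $w$, with $d'\le d$ steps, and replace each step by $\one\{\varrho(x)>\varrho(y)\}$. The product becomes a sum of $(J+1)^{d'}$ matching kernels. The remainder $z$ satisfies $0\le z\le e$, where $e$ is the sum of the $d'$ corresponding kernels $e_{qc}$. We have
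\[
z(F-f,G-g)=\{z(F,G)+z(f,g)\}-\{z(F,g)+z(f,G)\},
\]
and both braces are nonnegative. The second is at most $e(F,g)+e(f,G)$. The first is at most
\[
e(F,G)+e(f,g)=e(F-f,G-g)+e(F,g)+e(f,G).
\]
Consequently $|z(F-f,G-g)|\le|e(F-f,G-g)|+e(F,g)+e(f,G)$.

Apply \eqref{S1} to the $(J+1)^{d'}+d'$ matching kernels that have appeared. Give each of them, and each of the $d'$ remaining pairs of terms, the absolute coefficient of the product as its weight. Summing over the products proves \eqref{eq:dual} without truncation. Truncation at $2$ preserves the inequality, since its left side is at most $2$. \qed

\emph{Proof of Theorem \ref{thm:gap}(i).} Use Lemma~\ref{lem:dual} with $f=\bar F_1$, $g=\bar F_0$ and quantile pivots. By \eqref{S2} under $\E_s$ and by \eqref{eq:quantile},
\begin{equation}\tag{S3}\label{S3}
\E_s|R_i|\le\|w\|\big[\{(J+1)^d+d\}\rho+4d\,2^{-J}\big]\qquad\text{for every }J\ge0.
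\end{equation}
Take $J=\lceil\log_2(1/\rho)\rceil$, or let $J\to\infty$ if $\rho=0$. \qed

Choosing $J$ from $t$ in \eqref{S3} also gives $\E_s|R_i|\le C_wr_d(t)$ whenever $\rho\le t\le1$.

\emph{Proof of Corollary \ref{cor:summary}.} For $0\le h\le1$, write $h=\int_0^1\one(h>y)\,dy$. Minkowski's inequality gives
\begin{equation}\tag{S4}\label{S4}
\Var_s\{F_a(h)\}\le\rho/4.
\end{equation}
By \eqref{eq:decomp}, \eqref{S4} and $|R_i|\le2$,
\[
\E_s(\kappa_i-\lambda)^2\le3\big(\rho/2+2\E_s|R_i|\big)\le C_wr_d(\rho).
\]
The same holds for $\kappa_i'-\lambda'$. Part (ii) follows from Markov's inequality.

For part (i), first expand $\Phi$ to second order about the mean $(\kappa,\kappa')$ of $(\kappa_i,\kappa_i')$, which lies in the convex set. This gives an error of order $r_d(\rho)$. Then move from $(\kappa,\kappa')$ to $(\lambda,\lambda')$ by Theorem~\ref{thm:gap}(i) and the bound on the first derivatives. Here and in the statement, the convex set is understood to contain $(\lambda,\lambda')$, where $\Phi$ is evaluated.

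For part (iii), the weight $s$ is a function of $W$, so $\kappa-\E_sw(f_W,g_W)=\E_sw(F_1-f_W,F_0-g_W)$. Repeat the proof of \eqref{S3} conditionally on $W$, with a common $J$, and average. \qed

\subsection*{S2\quad Proof of Theorem \ref{thm:gap}(ii)}

\emph{Reduction to a product of steps.} Choose a product in $w$ with $d$ steps. After relabeling, they are $\one(x_q>c_q)$ for $q\le d$. The terms of $w$ that contain all these steps add up to $\prod_{q\le d}\one(x_q>c_q)$ times a function of the other coordinates. That function is not identically zero, by linear independence. Let it equal $\gamma\ne0$ at the point $z$.

Take $\eta>0$ smaller than the distance between any two distinct margins of the same outcome. For $x,y\in(0,1)^d$, define $u(x)=(c+\eta x,z)$ and $v(y)=(\eta y,0)$, where $c=(c_1,\ldots,c_d)$. When $x_q\ne y_q$ for all $q$, every factor in a coordinate $q\le d$ is constant, except for the chosen step. Hence
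\begin{equation}\tag{S5}\label{S5}
w\{u(x),v(y)\}=\gamma\prod_{q\le d}\one(x_q>y_q)+\text{terms that each omit some pair }(x_q,y_q).
\end{equation}

\emph{Two orthonormal systems.} For $1\le k\le K$, put
\[
\chi_{k,1}(x)=\sqrt2\cos2\pi kx,\quad\chi_{k,2}(x)=\sqrt2\sin2\pi kx,\quad\chi'_{k,1}=\chi_{k,2},\quad\chi'_{k,2}=-\chi_{k,1}.
\]
Then $\int_0^x\chi_{k,j}$ equals $\chi'_{k,j}(x)/(2\pi k)$ plus a constant. It follows that
\[
\iint\one(x>y)\,\chi'_{k,j}(x)\,\chi_{k',j'}(y)\,dx\,dy=\frac{\one(k=k',\,j=j')}{2\pi k}.
\]
Let $\chi_\iota$ and $\chi'_\iota$ denote the $(2K)^d$ tensor products of each system. For a sign vector $\varepsilon$, set $S_0=\sum_\iota\varepsilon_\iota\chi_\iota$ and $S_1=\sum_\iota\varepsilon_\iota\chi'_\iota$. These functions integrate to zero in each coordinate, so the last terms in \eqref{S5} contribute nothing against them. For every $\varepsilon$,
\begin{equation}\tag{S6}\label{S6}
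\iint w\{u(x),v(y)\}\,S_1(x)S_0(y)\,dx\,dy=\gamma\,(H_K/\pi)^d,\qquad H_K=\sum_{k\le K}1/k.
\end{equation}

\emph{The two laws.} For $b>0$, let $\mathcal G$ be the set of sign vectors with $b\max(\|S_0\|_\infty,\|S_1\|_\infty)\le1$. It is invariant under $\varepsilon\mapsto-\varepsilon$. Let $p$ be its proportion among all sign vectors, and suppose $p>0$.

Each cluster has size $N$ and draws $\varepsilon$ uniformly from $\mathcal G$. Given $\varepsilon$, its $2N$ potential outcomes are independent. The control outcomes are $v(y)$, where $y$ has density $1+bS_0$. Under $P^\pm$, the treated outcomes are $u(x)$, where $x$ has density $1\pm bS_1$.

By the symmetry of $\mathcal G$, the two laws generate the same observed data, and $x$ and $y$ are marginally uniform. By \eqref{S6},
\begin{equation}\tag{S7}\label{S7}
\kappa(P^\pm)-\lambda=\pm\gamma b^2(H_K/\pi)^d.
\end{equation}
For a bounded function $h$ on the cube, Bessel's inequality gives $\E(\int hS_a)^2\le p^{-1}\Var(h)$, where the variance is under the uniform law. Conditioning on $\varepsilon$ therefore yields
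\begin{equation}\tag{S8}\label{S8}
\rho^*\le b^2/p+1/N.
\end{equation}

Take $b^2=t/2$, $N\ge2/t$ and $K=\lfloor b^{-1/d}/(2\sqrt2)\rfloor$. Since $|S_a|\le(2\sqrt2K)^d$, we have $p=1$, and so $\rho^*\le t$. For $t$ below a constant $t_0(d)$, we have $K\ge1$ and $H_K\ge\log(K+1)\ge c_d\log(e+1/t)$. Now \eqref{S7} proves the claim, after exchanging $P^+$ and $P^-$ if $\gamma<0$. For $t>t_0$, use the laws built for $t_0$ and note that $r_d$ is bounded on $(0,1]$. \qed

\subsection*{S3\quad Proof of Theorem \ref{thm:constant}}

\emph{Upper bound.} If $\rho^*=0$, the claim follows from Theorem~\ref{thm:gap}(i). Otherwise, draw a cluster from the weighted law, and then draw $U\sim F_1$ and $V\sim F_0$ independently. Let $H$ be the distribution function of $(\bar F_1+\bar F_0)/2$. With independent uniform variables $\xi$ and $\xi'$, define
\[
X=H(U-)+\xi\{H(U)-H(U-)\},\qquad Y=H(V-)+\xi'\{H(V)-H(V-)\}.
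\]
The average of the laws of $X$ and $Y$ is uniform on $(0,1)$. Outside a null set, this transformation preserves strict order, breaks ties at atoms symmetrically, and preserves all other ties. Thus $\kappa=\E w(X,Y)$ and $\lambda=\E'w(X,Y)$, where $\E'$ refers to the product of the two marginal laws.

Let $\psi(x)=x-\lfloor x\rfloor-1/2$ for noninteger $x$, and let $\psi=0$ at the integers. On $(0,1)^2$, we have $w(x,y)=1/2+x-y-\psi(x-y)$. Hence $\kappa-\lambda=-(\E-\E')\psi(X-Y)$.

By Vaaler (1985, Theorem 18), for each $K\ge1$ there is a trigonometric polynomial $\psi_K(x)=\sum_{0<|k|\le K}b_ke^{2\pi\mathrm ikx}$, with $|b_k|\le1/(2\pi|k|)$, such that for all $x$
\[
|\psi(x)-\psi_K(x)|\le D_K(x):=\frac1{2K+2}\sum_{|k|\le K}\Big(1-\frac{|k|}{K+1}\Big)e^{2\pi\mathrm ikx}.
\]
Conditional independence given the cluster, the Cauchy--Schwarz inequality and the definition of $\rho^*$ give
\[
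|(\E-\E')e^{2\pi\mathrm ik(X-Y)}|\le\rho^*.
\]
Here $\rho^*$ is applied to the real and imaginary parts of $\E(e^{2\pi\mathrm ikX}\mid U)$ and $\E(e^{2\pi\mathrm ikY}\mid V)$, each of which has total variance at most one. It follows that $|(\E-\E')\psi_K|\le\rho^*H_K/\pi$ and $|(\E-\E')D_K|\le\rho^*/2$.

For $k\ne0$, uniformity of the average law gives $\E e^{2\pi\mathrm ikY}=-\E e^{2\pi\mathrm ikX}$. Therefore $\E'e^{2\pi\mathrm ik(X-Y)}\le0$, and $\E'D_K\le1/(2K+2)$. Altogether,
\[
|\kappa-\lambda|\le|(\E-\E')\psi_K|+\E D_K+\E'D_K\le\frac{\rho^*H_K}\pi+\frac{\rho^*}2+\frac1{K+1}.
\]
Take $K=\lfloor\pi/\rho^*\rfloor\ge3$, for which $H_K\le\log K+3/4$. The bound follows because $(\log\pi+7/4)/\pi+1/2<3/2$.

\emph{Sharpness.} Use Section S2 with $d=1$ and $\gamma=1$. Fix $\delta\in(0,1)$, and take
\[
b^2=(1-\delta)t,\qquad N\ge b^{-3},\qquad K=\lfloor b^{-2}\log^{-2}(1/b)\rfloor.
\]
Under independent fair signs, each $S_a(x)$ is a Rademacher sum whose squared coefficients add up to $2K$. Its derivative in $x$ is bounded by $18K^2$. Hoeffding's inequality on a grid of $18K^2$ equally spaced points gives
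\[
1-p\le72K^2\exp\{-(1/b-1)^2/(4K)\}\le72\,b^{-4}\exp\{-(1-b)^2\log^2(1/b)/4\}\longrightarrow0.
\]
By \eqref{S8}, $\rho^*\le t$ for all small $t$. By \eqref{S7}, the gap is $\{1-\delta+o(1)\}\pi^{-1}t\log(1/t)$. Letting $\delta$ decrease to zero slowly completes the proof. \qed

\subsection*{S4\quad Proof of Theorem \ref{thm:minimax}}

Suppose $\widehat F_a$ pools $k$ clusters, and let $0\le h\le1$. The variables $s_i(F_{i,a}-\bar F_a)(h)$ are independent with mean zero, and $\sum s_i\ge k/L$. Since $s\le1$, inequality \eqref{S4} gives
\begin{equation}\tag{S9}\label{S9}
\E\{(\widehat F_a-\bar F_a)(h)\}^2\le L^2\rho/(4k).
\end{equation}
Write $\widehat\lambda-\lambda=w(\widehat F_1-\bar F_1,\widehat F_0)+w(\bar F_1,\widehat F_0-\bar F_0)$. The two arms are independent, so \eqref{S9} yields $\{\E(\widehat\lambda-\lambda)^2\}^{1/2}\le L(\rho/m_*)^{1/2}$. Adding the bound on $|\kappa-\lambda|$ from Section S1 proves the upper bound.

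The laws $P^\pm$ cannot be distinguished from the data. Every estimator thus has root mean squared error at least $|\kappa(P^+)-\kappa(P^-)|/2\ge c\,r_d(t)$ under one of them.

For the other term, suppose that the treated arm is the smaller one; the other case is symmetric. Since $w$ is not constant, there are $u^+$ and $u^-$ with $\gamma_0=w(u^+,0)-w(u^-,0)>0$. Let all control outcomes be zero. Take $b^2=t/4$ and $N\ge4/t$. Each cluster draws a sign $\xi$ with mean $\theta$. Given $\xi$, its treated outcomes are independent, and each equals $u^+$ with probability $(1+b\xi)/2$ and $u^-$ otherwise.

For $\theta=\pm1/(4\sqrt{m_*})$, we have $\rho^*\le(b^2+1/N)/(1-b^2\theta^2)\le t$. The two values of $\kappa$ differ by $\gamma_0(t/m_*)^{1/2}/8$. Even if the signs are revealed, the Kullback--Leibler divergence between the two samples is at most $4/15$. Their total variation distance is therefore below $1/2$. Le Cam's two-point method (Tsybakov, 2009, Chapter 2) gives the lower bound $c(t/m_*)^{1/2}$.

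For the last assertion, use both halves of Theorem~\ref{thm:constant} in these arguments. The sampling error $L(t/m_*)^{1/2}$ is then of smaller order than $t\log(1/t)$. \qed

\subsection*{S5\quad Proof of Theorem \ref{thm:ci}}

Condition on the training data. Every score $X$ takes values in a fixed interval of length $2$. Put $\theta=\E_sX$ and $\ell=\log(8/\beta)$.

\emph{Validity of the radius.} The variables $s_i(X_i-\theta)$ have mean zero, lie in an interval of length $2$, and have average $\bar s(\widehat X-\theta)$. Let $V$ be their sample variance.

Maurer and Pontil (2009, Theorem 4) prove the following for $n\ge2$ independent, identically distributed variables in $[0,1]$ with unbiased sample variance $V_n$. With probability at least $1-\delta$, the mean exceeds the sample average by at most $\{2V_n\log(2/\delta)/n\}^{1/2}+7\log(2/\delta)/\{3(n-1)\}$.

Apply this in both directions with $\delta=\beta/4$, and also apply Hoeffding's inequality. With probability at least $1-\beta$,
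\[
\bar s\,|\widehat X-\theta|\le\sqrt{2V\ell/n}+\frac{14\ell}{3(n-1)}\qquad\text{and}\qquad\bar s\,|\widehat X-\theta|\le\sqrt{2\ell/n}.
\]
The triangle inequality gives $V^{1/2}\le\widehat V^{1/2}+|\widehat X-\theta|$. Substitute this into the first bound, and control the new term by the second bound. Since $\bar s\le1$, the result is $|\widehat X-\theta|\le\rad(X;\beta)$.

\emph{Part (i).} We have $w(F_1,F_0)=Z_1+Z_0+w(F_1-f,F_0-g)$. Lemma~\ref{lem:dual} therefore gives, for every $J$,
\[
|\kappa-\E_sZ_1-\E_sZ_0|\le\E_sT_{1,J}+\E_sT_{0,J}.
\]
The failure probabilities of all the radii add up to at most $\alpha/2+2\sum_J\beta_J\le\alpha$. This proves coverage.

\emph{A general bound on the length.} If $\log(1/\alpha)>m_*$, the length bounds are trivial, so assume otherwise. Because
\[
\textstyle\sum s_i^2(X_i-\widehat X)^2\le\sum s_i(X_i-\widehat X)^2\le\sum s_i(X_i-\theta)^2,
\]
we have $\E\widehat V\le2\Var_s(X)$. Hence
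\[
\E\,\rad(X;\beta)\le2L\{\Var_s(X)\,\ell/n\}^{1/2}+14L^2\ell/n.
\]
For a score $T\in[0,2]$, we also have $\Var_s(T)\le2\E_sT$ and $\E\widehat T\le L\,\E_sT$. Thus $\E\{\widehat T+\rad(T;\beta)\}\le C(\E_sT+\ell/n)$.

The cost of searching over $J$ is controlled by
\[
\frac{\log(8/\beta_J)}n\le\frac{\log(32/\alpha)+2\log(J_*-J+2)}n\le C\epsilon_m+\frac{2\cdot2^{J_*-J}}n\le C\epsilon_m+2^{1-J}.
\]
For every $J\le J_*$, the conditional expected length is therefore at most
\begin{equation}\tag{S10}\label{S10}
C\Big[\sum_a\{\Var_s(Z_a)\,\epsilon_m\}^{1/2}+\epsilon_m+\sum_a\E_sT_{a,J}+2^{-J}\Big].
\end{equation}

\emph{Part (iv).} Apply \eqref{S2} conditionally on $W$, together with \eqref{eq:quantile}. This gives $\E_sT_{a,J}\le C\{(J+1)^d\widetilde\rho+2^{-J}\}$. Take $J$ to be the smallest nonnegative integer with $2^{-J}\le\widetilde\rho$, or $J_*$ if that is smaller. Since $2^{-J_*}\le2/n$, the claim follows from \eqref{S10}.

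\emph{Part (ii).} Here $f$ and $g$ do not depend on $W$, so \eqref{S4} gives $\Var_s(Z_a)\le\rho/4$. The first sum in \eqref{S10} is then at most $\rho+\epsilon_m$.

It remains to bound the average of $\E_sT_{a,J}$ over the training data. The pivots are independent of $(f,g)$. By \eqref{S2} and \eqref{S9}, the average of
\[
\E_s\|F_1-f\|^2_{\sigma_l}\le2\,\E_s\|F_1-\bar F_1\|^2_{\sigma_l}+2\|f-\bar F_1\|^2_{\sigma_l}
\]
is at most $2(1+L^2)\rho$. The same holds in the control arm.

The pivots are the $q$th coordinates of independent draws from the unweighted mean $\mu=\E F_1$. Let $x$ be one further draw of this coordinate, and fix $y\in\R$. Suppose no pivot lies in the closed interval between $x$ and $y$. Then, among these $2^J$ exchangeable values, $x$ is the unique smallest of those at least $y$, or the unique largest of those at most $y$. This has probability at most $2^{1-J}$. As measures, $\bar F_1\le L\mu$ and $\E f\le L\mu$. Hence $e_{qc}(\bar F_1,g)$ and $e_{qc}(f,\bar F_0)$ each have expectation at most $L2^{1-J}$.

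The average of $\E_sT_{a,J}$ is thus at most $C\{(J+1)^d\rho+2^{-J}\}$. Choose $J$ as in part (iv), with $\rho$ in place of $\widetilde\rho$.

\emph{Part (iii).} Under the common observed law of $P^\pm$, the interval $\mathcal I'$ contains both $\kappa(P^+)$ and $\kappa(P^-)$ with probability at least $1-2\alpha\ge1/2$. Its expected length is at least $c\,r_d(t)$.

For the other term, use the notation of Section S4 and again let the treated arm be the smaller one. Let $P_0$ have $N=1$, $Y(1)=u^-$ and $Y(0)=0$, so that $\rho^*=0$. Let $P_1$ replace $Y(1)$ by $u^+$ with probability $\delta=1-(2\alpha)^{1/m_*}\ge\epsilon_m/4$. With probability $2\alpha$, a sample from $P_1$ coincides with the sample from $P_0$. Coverage under $P_1$ therefore forces $\mathcal I'$ to contain $\kappa(P_1)$ with $P_0$-probability at least $1/2$. It contains both $\kappa(P_0)$ and $\kappa(P_1)$ with $P_0$-probability at least $1/2-\alpha\ge1/4$. Its expected length under $P_0$ is thus at least $\gamma_0\epsilon_m/16$. The larger of the two lower bounds proves the claim. \qed

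\subsection*{S6\quad Proof of Remark \ref{rmk:plugin}}

Use the Mann--Whitney contrast and the law $P^+$ from the end of Section S2, for which the signs are independent. Take $m/2$ clusters per arm, $t=m^{-1/2}$ and $N=m$. Then $\kappa-\lambda\ge c\,t\log m$.

Put $R_{ik}=w(F_{i,1}-\bar F_1,F_{k,0}-\bar F_0)$. The additive terms of $w(F_{i,1},F_{k,0})$ have the same average under every matching. The average over any matching therefore differs from $\widehat\lambda$ by at most $2\max_{i,k}|R_{ik}|$.

Replace $F_{i,1}$ and then $F_{k,0}$ in $R_{ik}$ by their conditional means given the signs. Each replacement changes $R_{ik}$ by a conditionally centered average of $N$ independent bounded variables. What remains is a Rademacher sum whose squared coefficients add up to at most $2b^4\sum_{j\ge1}(2\pi j)^{-2}=b^4/12$. Hoeffding's inequality and a union bound give $\max_{i,k}|R_{ik}|=O_{\mathbb P}\{t(\log m)^{1/2}\}$.

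Finally, $\widehat\lambda-\lambda=O_{\mathbb P}(m^{-3/4})$ by Section S4. Both plug-in endpoints are thus within $o_{\mathbb P}(t\log m)$ of $\lambda$, and the interval excludes $\kappa$ with probability tending to one. \qed

\end{document}
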